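\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rems}{Remark}[thm]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Exp}{E}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Increasing subsequences and\\ the classical symmetric subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baik and Rains expressed the distribution of the longest increasing
subsequence, in five symmetry classes of permutations, by trace moments of
the fixed subgroups of one action of $\Z_2\times\Z_2$ on the unitary group.
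We extend this theorem, with a uniform proof, to every action in which the
two reflections are outer automorphisms. The new groups are
$U(p)\times U(q)$, $O(p)\times O(q)$ and $Sp(p)\times Sp(q)$, for all
signatures. In every case the permutations counted index a basis of the
tensor invariants, with straightening over $\Z$, and there is a
corresponding basis for symmetric and antisymmetric tensors. This includes
the two hyperoctahedral cases that Baik and Rains left open.
\end{abstract}

\section*{Introduction}

Let $L(\pi)$ be the length of the longest increasing subsequence of a
permutation $\pi$, and let $\iota$ be the order-reversing permutation. Two
of the five identities in Theorem 1.2 of Baik and Rains \cite{BR} read
\begin{align}
\Exp_{U\in U(2l)}|\Tr U|^{2n}&=\#\{\pi\in S_n: L(\pi)\le 2l\},\\
\Exp_{U\in U(l)\times U(l)}|\Tr U|^{2n}
&=\#\{\pi\in S_{2n}:\pi=\iota\pi\iota,\ L(\pi)\le 2l\}.\label{eq:old}
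\end{align}
The first goes back to \cite{Rains}. In all five, a subgroup of
$\Z_2\times\Z_2$ acts both on the graph of the permutation and on $U(2l)$,
and one takes fixed points on both sides. The action on $U(2l)$ is one
particular choice, and the proof is case by case. Baik and Rains asked for a
more uniform proof. For $U$, $O$ and $Sp$ they also lifted the identity to a
basis of invariants, but for $U(l)\times U(l)$ and $O(2l)\cap Sp(2l)$ they
left this open \cite[Section 8]{BR}.

We answer both questions, and allow the action to vary. For example,
\eqref{eq:old} becomes
\begin{equation}\label{eq:new}
\Exp_{U\in U(p)\times U(q)}|\Tr U|^{2n}
=\#\{\pi\in S_{2n}:\pi=\iota\pi\iota,\ L(\pi)\le p+q,\ L_0(\pi)\le q\}
\end{equation}
for all $p\ge q$, where $L_0$ is the longest increasing length among
positions and values at most $n$. The groups $O(p)\times O(q)$ and
$Sp(p)\times Sp(q)$ satisfy identities of the same form, with a rule on each
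diagonal of the square that depends on the sign of a bilinear form.

\medskip\noindent{\bf Guide to main results}

Theorem \ref{thm:main} is the moment identity for a general action. A growth
diagram on a fundamental domain turns a symmetric permutation into a walk on
partitions. The length conditions say exactly that this walk passes through
irreducible representations of a classical group and ends at a spherical
one. Since $p$ and $q$ vary independently, we obtain the joint law of
$(L,L_0)$. In the Poisson model it is a product, with limit a product of
Tracy--Widom distributions (Corollary \ref{cor:poisson}).

Theorem \ref{thm:basis} shows that the permutations counted give a basis of
the invariants, and that every other permutation reduces to them integrally
and triangularly in the Bruhat order. Theorem \ref{thm:multi} extends the
basis to multisets, which gives integral formulae for the associated last
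passage models (Corollary \ref{cor:multi}).

\medskip\noindent{\bf Outline}

Section \ref{sec:types} lists the actions and states the moment identity,
which is proved in Section \ref{sec:growth}. Section \ref{sec:inv}
constructs the bases, and Section \ref{sec:multi} treats multisets. Related
work is discussed in the remarks following the results.

\medskip\noindent{\bf Notation}

$\Exp_{U\in K}$ is the Haar average over $K$. The group $Sp(N)$ consists of
$N\times N$ unitary symplectic matrices, so $N$ is even. A partition
$\lambda$ has conjugate $\lambda'$ and $\ell(\lambda)=\lambda'_1$ parts. We
write $(x,y)<(x',y')$ if $x<x'$ and $y<y'$. Chains for this order are called
\emph{increasing}, and antichains \emph{decreasing}. For a point $O$ and a
finite set $\Sigma$ we put
\[
Q(O)=\{P:P<O\},\qquad r_\Sigma(O)=|\Sigma\cap Q(O)|.
\]

\section{Symmetry types and fixed subgroups}\label{sec:types}

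Let $H=\{1,d,a,z\}$ act on the plane by
\[
d(x,y)=(y,x),\qquad a(x,y)=(-y,-x),\qquad z(x,y)=(-x,-y),
\]
and fix a subgroup $\Gamma\le H$. Put $k=n|\Gamma|$. By a \emph{line} we
mean a vertical or horizontal line with coordinate $j-(k+1)/2$, where
$1\le j\le k$. A \emph{configuration} of order $n$ is a $\Gamma$-invariant
set of $k$ points, one on each line, on which $\Gamma$ acts freely. These
are the graphs of the permutations in the five ensembles of \cite{BR}. There
are $2^nn!$ of them for $\Gamma=\gen z$, and $(2n)!/n!$ for $\Gamma=H$.

An action of $\Gamma$ on $U(N)$ is \emph{admissible} if $d$ and $a$ act by
outer automorphisms and $z$ by an inner one, whenever these elements lie in
$\Gamma$. Let $K$ be the fixed subgroup. A reflection $\gamma\in\Gamma$ acts
as $U\mapsto B_\gamma^{-1}(U^t)^{-1}B_\gamma$ with $B_\gamma$ unitary. Since
this is an involution, $B_\gamma^t=\eps_\gamma B_\gamma$ for a sign
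$\eps_\gamma$. Similarly $z$ acts as conjugation by a unitary $\theta$,
which we scale to have eigenvalues $1$ and $-1$ with multiplicities
$p\ge q\ge0$.

For $\Gamma=H$ we may take $B_a=B_d\theta$, and then
$\theta^tB_d\theta=\eps_d\eps_aB_d$. Thus the eigenspaces of $\theta$ are
$B_d$-orthogonal if the two signs agree, and isotropic if they differ.
Reflecting the plane in a vertical axis interchanges $d$ and $a$, so we
normalize the action by requiring $(\eps_d,\eps_a)\ne(-,+)$. The
possibilities are then:
\[
\begin{array}{c|c|l}
\Gamma&\text{signs}&K\\\hline
1&&U(N)\\
\gen d\text{ or }\gen a&+&O(N)\\
\gen d\text{ or }\gen a&-&Sp(N)\\
\gen z&&U(p)\times U(q)\\
H&(\eps_d,\eps_a)=(+,+)&O(p)\times O(q)\\
H&(\eps_d,\eps_a)=(-,-)&Sp(p)\times Sp(q)\\
H&(\eps_d,\eps_a)=(+,-)&U(N/2),\ \text{with }p=q=N/2.
\end{array}
\]
Any condition on $\eps_\gamma$ below presupposes that $\gamma\in\Gamma$.

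\begin{defn}
Let $C$ be an increasing subset of a configuration $\Sigma$. A \emph{cut} of
$C$ is a point $(t,t)$, $t\in\Z$, comparable with every point of $C$. The
cuts divide $C$ into \emph{pieces}.
\begin{itemize}
\item If $\eps_d=-$, let $\wt(C)$ be the sum of the sizes of the pieces,
each rounded up to an even number. Otherwise let $\wt(C)=|C|$.
\item If $\eps_a=+$, call $C$ \emph{allowed} when $C\cap aC=\emptyset$.
Otherwise every $C$ is allowed.
\end{itemize}
Let $L(\Sigma)$ be the largest weight of an allowed increasing subset, and
$L_0(\Sigma)$ the largest weight of one contained in $Q(0,0)$. We call
$\Sigma$ \emph{good} if $L(\Sigma)\le N$ and, when $z\in\Gamma$, also
$L_0(\Sigma)\le q$. Otherwise $\Sigma$ is \emph{bad}.
\end{defn}

\begin{thm}\label{thm:main}
For every normalized admissible action and every $n\ge0$,
\[
\Exp_{U\in K}|\Tr U|^{2n}=\#\{\text{good configurations of order }n\}.
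\]
\end{thm}

The proof is in Section \ref{sec:growth}. As an example, take
$\Gamma=\gen d$ and $\eps_d=-$. The involutions $2143$, $3412$, $4321$ have
$L=4,2,2$, and $\Exp_{Sp(2)}|\Tr U|^4=2$. For $U(3)\times U(1)$ and $n=4$,
there are $209$ configurations with $L_0\le1$. Exactly one of them has
$L>4$, and the moment is $208$.

\begin{rems}
The theorem of \cite{BR}, with its odd-dimensional companion, is the case
$\eps_d=+$, $\eps_a=-$, $p-q\le1$. There $L$ is the usual length, and the
condition on $L_0$ follows from $2L_0\le L$. Later treatments of the
symmetrized models of \cite{BR} include \cite{FR,BZ}. The case
\eqref{eq:new} is closely related to domino insertion with a nonempty
$2$-core \cite{vL}, which \cite{BGIL} describes by placing a fixed block at
the centre of the permutation.
\end{rems}

\begin{rems}
For the signs $(-,+)$, the normalization yields the theorem in terms of
decreasing subsets. We do not give a second description of that case by
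increasing subsets. Nor do we treat the fixed point parameters
$\alpha,\beta$ of \cite{BR}.
\end{rems}

\begin{rems}\label{rem:reduce}
The types $1$ and $\gen a$ are the cases $q=0$ of the types $\gen z$ and
$H$, the latter with $\eps_d=\eps_a$. Indeed, $L_0=0$ means that
$\Sigma=\Sigma_1\cup z\Sigma_1$, where $\Sigma_1$ is a configuration of the
smaller type translated to the northwest quadrant. An increasing subset then
lies in $\Sigma_1$ or $z\Sigma_1$ and has at most one piece. Rounding occurs
only for even $N$, so it does not affect the condition $L\le N$. We
therefore assume from now on that $\Gamma$ is $\gen d$, $\gen z$ or $H$, and
read all results for the other two types through this reduction.
\end{rems}

Define
\[
P^U_k(t)=e^{-t^2}\Exp_{U\in U(k)}|e^{t\Tr U}|^2,\qquad
P^G_k(t)=e^{-t^2/2}\Exp_{U\in G(k)}e^{t\Tr U}\quad(G=O,Sp).
\]
If $t\to\infty$ and $k=2t+xt^{1/3}+O(1)$, then $P^U_k$, $P^O_k$, $P^{Sp}_k$
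tend to the Tracy--Widom distributions $F_2(x)$, $F_4(x)$, $F_1(x)$
respectively, normalized as in \cite{BR2}; see \cite{BDJ,BR2}. Write $F^G$
for the limit.

\begin{cor}\label{cor:poisson}
Consider the type with $K=G(p)\times G(q)$, where $G$ is $U$, $O$ or $Sp$.
Choose a uniform configuration whose order is Poisson, with mean $2t^2$ for
$G=U$ and $t^2$ otherwise. Then for $p\ge q$, both even if $G=Sp$,
\[
\Pr(L\le p+q,\ L_0\le q)=P^G_p(t)P^G_q(t).
\]
Consequently, for $x\ge y$,
\[
\lim_{t\to\infty}\Pr\bigl(L\le4t+(x+y)t^{1/3},\ L_0\le2t+yt^{1/3}\bigr)
=F^G(x)F^G(y).
\]
\end{cor}

\begin{proof}
By the theorem, the probability is $e^{-2t^2}\Exp_K|e^{t\Tr U}|^2$ for
$G=U$, and $e^{-t^2}\Exp_Ke^{t\Tr U}$ otherwise. The extra terms in these
expansions vanish because $K$ contains all unit scalars, respectively $-1$.
Both integrals factor. For the limit, bound the event on both sides by
rounding $p$ and $q$ down and up.
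\end{proof}

Lemma \ref{lem:length} below implies that $2L_0\le L$, so the corollary
determines the whole joint law of $(L,L_0)$.

\section{Growth diagrams and spherical representations}\label{sec:growth}

Put $m=n|\Gamma|/2$. The points of a configuration are centres of unit cells
of the square $[-m,m]^2$; we call these cells \emph{occupied}. Choose a
fundamental domain $\Delta$ in the square and lattice points
$O_0,\dots,O_{2n}$ as follows:
\[
\begin{array}{c|c|l}
\Gamma&\Delta&O_0=(-m,m),\ O_1,\dots,O_{2n}\\\hline
\gen d&x\le y&\text{east to }(m,m)\\
\gen z&x\le0&\text{east to }(0,m),\text{ then south to }(0,0)\\
H&x\le y\le-x&\text{southeast to }(0,0).
\end{array}
\]

Label the lattice points on the left and bottom sides of the square by the
empty partition. We extend this to a labelling $\lambda(\cdot)$ of the
lattice points of $\Delta$, in which a unit step north or east adds at most
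one box. Suppose a cell in $\Delta$ has labels $\rho,\mu,\nu$ at its
southwest, northwest and southeast corners. Its northeast label $\lambda$ is
given by Fomin's rule:
\begin{itemize}
\item if the cell is occupied, in which case $\rho=\mu=\nu$, add a box to
the first column of $\rho$;
\item if $\mu=\nu$ is $\rho$ with a box added in column $j$, add a box to
$\mu$ in column $j+1$;
\item otherwise take $\lambda=\mu\cup\nu$.
\end{itemize}
We use two standard facts \cite{Fomin,Greene,Kr1}. First, the rule is
invertible: any $\lambda$ that equals or covers each of $\mu$ and $\nu$
comes from exactly one choice of $\rho$ and of occupancy. Second (Greene's
theorem), if the rule is applied throughout the square, then
$\lambda'_1(O)+\dots+\lambda'_j(O)$ is the largest size of a union of $j$
increasing subsets of $\Sigma\cap Q(O)$.

If $d\in\Gamma$ we also need a rule for the cells bisected by $x=y$. Call a
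partition \emph{even} if its rows have even lengths when $\eps_d=+$, or its
columns have even lengths when $\eps_d=-$. Given an even $\rho$ and the
label $\mu$, let $\lambda$ be the smallest even partition containing $\mu$.
Thus an added box is completed to a domino. This rule is invertible too,
since $\rho$ is the largest even partition contained in $\mu$.

For $\eps_d=+$ the diagonal rule is Fomin's rule with $\nu=\mu$. Hence
Greene's theorem applies to our labels unless $\eps_d=-$. In all cases
$|\lambda|+|\rho|-|\mu|-|\nu|$ is the number of points in the cell, reading
$\nu=\mu$ on the diagonal. So, inductively,
\begin{equation}\label{eq:size}
|\lambda(O)|=r_\Sigma(O).
\end{equation}
In particular, $\rho=\mu=\nu$ does hold at occupied cells.

The \emph{walk} of $\Sigma$ is the sequence $\lambda(O_j)$ if $\Gamma=H$.
Otherwise it is the sequence of pairs
$(\alpha,\beta)=(\lambda(O_j),\lambda(zO_j))$.

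\begin{lem}\label{lem:walk}
Taking the walk is a bijection from configurations of order $n$ to the
sequences of $2n$ steps that start from the empty label and have the
following form.
\begin{itemize}
\item[$\gen d$:] Each step adds a box to $\alpha$, and the last $\alpha$ is
even.
\item[$\gen z$:] The first $n$ steps add a box to $\alpha$. Each remaining
step removes a box from $\alpha$ or adds one to $\beta$. At the end
$\alpha=\beta$.
\item[$H$:] Each step adds or removes a box, and the last partition is even.
\end{itemize}
\end{lem}

\begin{proof}
For $\Gamma=H$, pass from $O_j$ to $O_{j+1}$ by going south and then east.
In each type the $2n$ steps correspond to the $2n$ orbits of lines. By
\eqref{eq:size}, the number of boxes added or removed during a step is the
number of points on a line of that orbit. For $H$, for instance, the move
east counts the points of a vertical line below the antidiagonal, and the
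move south counts the $a$-images of those above it. So a configuration has a
walk of the stated form.

Conversely, take such a sequence. For $H$, label each intermediate corner by
the smaller of its two neighbours. Now run the rules backwards. Labels
decrease southwards and westwards, so those on the left and bottom sides are
empty. Let $\Sigma$ be the union of the orbits of the occupied cells found.
The action on it is free and \eqref{eq:size} holds, so the same count shows
that every line contains one point. The two constructions are inverse
because the local rules are.
\end{proof}

Write $h(O)=\ell(\lambda(O))$. When $d\in\Gamma$ we will use the
\emph{folding} map $(x,y)\mapsto(\min(x,y),\max(x,y))$. It maps $\Sigma$ to
itself, preserves $<$, and does not change the cuts of an increasing set.

\begin{lem}\label{lem:length}
If $z\in\Gamma$ then $L_0=h(0,0)$. Moreover
\[
L=\max_{0\le j\le 2n}
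\begin{cases}
h(O_j)+h(zO_j),&a\notin\Gamma,\\
\lambda'_1(O_j)+\lambda'_2(O_j),&\eps_a=+,\\
2h(O_j),&\eps_a=-.
\end{cases}
\]
\end{lem}

\begin{proof}
An increasing set $C$ lies on a path from $(-m,-m)$ to $(m,m)$ made of unit
steps north and east and of the diagonals of the cells of $C$. If
$z\in\Gamma$, this path passes through some $O_j$ or $zO_j$. For $H$ this is
because no cell on the antidiagonal is occupied. After applying $z$ if
necessary, we thus have $C=C_1\cup C_2$ with $C_1<O_j<C_2$.

Suppose first that Greene's theorem applies. It gives the formula for $L_0$
and the case $\gen d$ at once. For $\gen z$, the sets $C_1$ and $zC_2$ are
arbitrary increasing subsets in $Q(O_j)$ and $Q(zO_j)$. For $H$, the sets
$C_1$ and $aC_2$ are arbitrary increasing subsets in $Q(O_j)$, and they are
disjoint exactly when $C\cap aC=\emptyset$. This gives the three formulae.

Now let $\eps_d=-$. The local rules give a recursion for $h$. At the
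northeast corner of a cell, its value is:
\begin{itemize}
\item one more than the southwest value, for an occupied cell;
\item the larger of the northwest and southeast values, for an empty cell
off the diagonal;
\item the northwest value rounded up to an even number, for a diagonal cell.
\end{itemize}
Fold $C$, and choose its path to stay in $x\le y$ and to visit all its cuts
in the square. While the path is in $\Delta$, the function $h$ is
nondecreasing, rises at each point of $C$, and is even at each cut. So at a
lattice point $O$ of the path, $h(O)$ is at least the sum of the rounded
sizes of the pieces before the last cut, plus the number of points since
that cut.

Conversely, trace the recursion back from $O$. This gives an increasing set
$C_O\subset Q(O)$, divided into groups by cuts weakly southwest of $O$, such
that $h(O)$ is the sum of the sizes of the groups, all but the last rounded
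up to even numbers. Further cuts can only increase such a sum.

If $O$ is on the diagonal, these two facts show that $h(O)$ is the largest
weight in $Q(O)$. This settles $L_0$ and the case $\gen d$. For $H$ we have
$\eps_a=-$, and the increasing set $C_{O_j}\cup aC_{O_j}$ has weight at
least $2h(O_j)$. In the other direction, split the path of a folded $C$ at
$O_j$, and apply the first fact to $C_1$ and $aC_2$. At most one piece is
left unrounded, so $\wt(C)\le2h(O_j)+1$. Since $\wt(C)$ is even, the result
follows.
\end{proof}

Let $G$ be the fixed group of $a$ if $a\in\Gamma$, and $U(N)$ otherwise. Put
$V=\C^N$. We need two classical results about $G$.

First, the irreducible representations of $G$ are labelled by
\begin{equation}\label{eq:labels}
\begin{array}{ll}
(\alpha,\beta)\text{ with }\ell(\alpha)+\ell(\beta)\le N,&G=U(N),\\
\lambda\text{ with }\lambda'_1+\lambda'_2\le N,&G=O(N),\\
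\lambda\text{ with }2\ell(\lambda)\le N,&G=Sp(N).
\end{array}
\end{equation}
For $O(N)$ and $Sp(N)$, tensoring with $V$ gives each label in
\eqref{eq:labels} obtained by adding or removing one box, with multiplicity
one. For $U(N)$ the same holds, except that $V$ adds to $\alpha$ or removes
from $\beta$, while $V^*$ removes from $\alpha$ or adds to $\beta$
\cite{Stembridge,Sundaram,Wenzl}.

Second, the $K$-fixed space of an irreducible representation has dimension
at most one. It is nonzero exactly in the following cases:
\begin{equation}\label{eq:spherical}
\begin{array}{ll}
\alpha\text{ even},&\Gamma=\gen d\quad(\text{among labels with }\beta=\emptyset),\\
\alpha=\beta\text{ and }\ell(\alpha)\le q,&\Gamma=\gen z,\\
\lambda\text{ even and }\ell(\lambda)\le q,&\Gamma=H.
\end{array}
\end{equation}
This is the Cartan--Helgason theorem for the classical symmetric pairs
\cite[Section 12.3]{GW}. For the disconnected pair
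$O(p)\times O(q)\subset O(N)$, it is the decomposition of the functions on
the real Grassmannian \cite{JC}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The moment is the dimension of the $K$-fixed space of
$V^{\otimes n}\otimes V^{*\otimes n}$. If $d\in\Gamma$, we may use
$V^{\otimes2n}$ instead, since $K$ preserves a nondegenerate bilinear form.
Decompose under $G$, one factor at a time. The dimension is then the number
of sequences in Lemma \ref{lem:walk} whose labels all satisfy
\eqref{eq:labels} and whose last label satisfies \eqref{eq:spherical}. By
Lemma \ref{lem:length}, the first condition says $L\le N$. The second is
automatic for $\gen d$, and otherwise says $L_0\le q$.
\end{proof}

\begin{rems}
The correspondence between matchings and walks on partitions is due to
Stanley and Sundaram \cite{Sundaram}, and its growth diagram form to Roby
\cite{Roby}; see also \cite{Kr1,Kr2}. The diagonal rule for $\eps_d=-$ is,
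up to transposition, the column Beissinger insertion of Marberg and Zhang
\cite{MZ}.
\end{rems}

\section{Invariants and colourings}\label{sec:inv}

Attach a vector $v_x\in V$ to each vertical line and a covector $\phi_y$ to
each horizontal line, subject to the following relations:
\[
\begin{array}{cl}
\gen d:&\phi_y=B_d(\cdot,v_y),\\
\gen z:&v_{-x}=\theta v_x,\quad\phi_{-y}=\phi_y\theta,\\
H:&v_{-x}=\theta v_x,\quad\phi_y=B_d(\cdot,v_y).
\end{array}
\]
There remain $2n$ independent \emph{arguments}: all $v_x$ for $\gen d$; the
$v_x$ and $\phi_y$ with $x,y>0$ for $\gen z$; and the $v_x$ with $x>0$ for
$H$. Let $\mathcal I_n$ be the space of $K$-invariant multilinear forms in
these arguments. Its dimension is the moment in Theorem \ref{thm:main}.

For $P=(x,y)$ put $X_P=\phi_y(v_x)$. Then $X_{\gamma P}=\pm X_P$ for
$\gamma\in\Gamma$, with sign $\eps_\gamma$ if $\gamma$ is a reflection.
Define
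\[
T(\Sigma)=\prod_{P\in\Sigma\cap\Delta}X_P\in\mathcal I_n.
\]
For $\gen z$, these forms correspond to the operators by which signed
permutations act on $V^{\otimes n}$. Write $\Sigma\preceq\Sigma'$ if
$r_\Sigma\ge r_{\Sigma'}$ everywhere. This is the Bruhat order, in which
decreasing sets are large.

\begin{thm}\label{thm:basis}
For every normalized admissible action, the forms $T(\Sigma)$ with $\Sigma$
good are a basis of $\mathcal I_n$. If $\Sigma$ is bad, then $T(\Sigma)$ is
an integer linear combination of forms $T(\Sigma')$ with $\Sigma'$ good and
$\Sigma'\succ\Sigma$.
\end{thm}

We first treat all cases but $(+,+)$. Choose a basis $(e_c)$ of $V$ in which
$B_d$ and $\theta$ are monomial matrices whose nonzero entries are fourth
roots of unity. Call the indices $c$ \emph{colours}. The group $\Gamma$ acts
on them by the conditions $B_d(e_c,e_{dc})\ne0$ and
$\theta e_c\in\C e_{zc}$. Our choices are as follows.
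\begin{itemize}
\item For $\gen d$, take an orthonormal or a symplectic basis. Then $d$
fixes every colour or none, respectively.
\item For $\gen z$, make $\theta$ a permutation matrix. There are $q$ free
orbits and $p-q$ fixed colours.
\item For $(+,-)$, take $B_d=1$ and let $\theta$ be a direct sum of blocks
$\left(\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\right)$. There are
$N/2$ orbits, each with stabilizer $\gen d$.
\item For $(-,-)$, write $V=V_1\oplus V_1\oplus V_2$ with symplectic
summands of dimensions $q,q,p-q$. Let $\theta$ exchange the first two and
fix the third, and take symplectic bases. There are $q/2$ free orbits and
$(p-q)/2$ orbits with stabilizer $\gen z$.
\end{itemize}
A \emph{colouring} of $\Sigma$ is a $\Gamma$-equivariant map to the colours.
It is \emph{decreasing} if every colour class is decreasing.

\begin{lem}\label{lem:colour}
Outside the case $(+,+)$, every good configuration has a decreasing
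colouring.
\end{lem}

\begin{proof}
Since $\Gamma$ preserves decreasing sets, it suffices to check one colour in
each orbit.

Suppose $d\in\Gamma$. For $P\in\Sigma\cap\Delta$, let $h(P)$ be the value of
$h$ at the northeast corner of its cell, and put $A_j=\{P:h(P)=j\}$. If
$P<P'$ then $h(P)<h(P')$, so $A_j$ is decreasing. By Lemma \ref{lem:length},
$A_j$ is empty for $j>N$ in type $\gen d$, and for $j>N/2$ in type $H$. We
colour $\Sigma\cap\Delta$ and extend equivariantly.

If $\eps_d=+$, give $A_j$ one colour from the $j$th orbit. The class of this
colour is $A_j\cup dA_j$, which is decreasing because folding preserves $<$.

If $\eps_d=-$, choose a colour $c$ in the $j$th free orbit. Give $A_{2j-1}$
the colour $c$ and $A_{2j}$ the colour $dc$, so that the class of $c$ is
$A_{2j-1}\cup dA_{2j}$. Let $P=(x,y)\in A_{2j-1}$ and
$P'=(x',y')\in A_{2j}$. If $dP'<P$, folding gives $P'<P$, which is
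impossible. If $P<dP'$, then $x<y<t<x'<y'$ for some integer $t$, and hence
\[
2j-1=h(P)\le h(t,t)<h(P')=2j.
\]
This is impossible because $h(t,t)$ is even. So the class is decreasing.

In type $(-,-)$ there remain the sets $A_j$ with $q<j\le N/2$. Give each of
them one colour fixed by $z$, using distinct orbits. Since $h(0,0)\le q$,
such an $A_j$ lies in the northwest quadrant. Its class $A_j\cup zA_j$ is
therefore decreasing.

Finally let $\Gamma=\gen z$. Let $f(P)$ be the largest size of an increasing
subset ending at $P$. For $P$ in the northeast quadrant, define $f_+(P)$ in
the same way using only that quadrant. Put $g_1=\max(f,p+f_+)$ there, and
$g_1=f$ elsewhere. Since $\Sigma$ is good, $g_1$ is a strictly
order-preserving map to $\{1,\dots,N\}$ that is at most $q$ on the southwest
quadrant and exceeds $p$ on the northeast quadrant. The same is true of
$g_2(P)=N+1-g_1(zP)$.

Let $g$ be $(g_1+g_2)/2$, rounded down where $x<0$ and up where $x>0$. It
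again has these properties, and also $g(zP)=N+1-g(P)$. For $j\le q$, use the
$j$th free orbit of colours for the level sets $g=j$ and $g=N+1-j$. The
other points have $q<g\le p$, so they lie in the northwest and southeast
quadrants. Number the fixed colours from $q+1$ to $p$. For each remaining
northwest point $P$, give $P$ and $zP$ the colour $g(P)$. All classes are
then decreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
Exclude $(+,+)$ at first. Let $\xi_{x,c}$ be the coordinates of $v_x$, and
put $\eta_{y,c}=\phi_y(e_c)$. Then
\[
X_P=\sum_cX_P^c,\qquad X^c_{(x,y)}=\xi_{x,c}\eta_{y,c}.
\]
Up to fourth roots of unity, the $\xi$'s and $\eta$'s are one independent
variable for each $\Gamma$-orbit of pairs (line, colour). Thus $T(\Sigma)$
has one term for each colouring of $\Sigma$, and the monomial of that term
records the colour of every line.

For good $\Sigma$, fix a decreasing colouring and let $w_\Sigma$ be its
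monomial. Its coefficient in $T(\Sigma)$ is a fourth root of unity. Now
suppose a set has $s$ points, of which $s_1$ have $x<u$ and $s_2$ have
$y<v$. Then
\begin{equation}\label{eq:rank}
r(u,v)\ge\max(0,s_1+s_2-s),
\end{equation}
with equality if the set is decreasing. Summing over the colour classes
shows that $w_\Sigma$ can occur in $T(\Sigma')$ only if
$\Sigma'\preceq\Sigma$.

Hence the coefficients of the $w_\Sigma$ in the good forms make a triangular
matrix with units of $\Z[i]$ on the diagonal. The good forms are therefore
independent, and by Theorem \ref{thm:main} they are a basis. Inverting the
matrix expands any $T(\Sigma)$ over $\Z[i]$ in good forms with
$\Sigma'\succeq\Sigma$. The coefficients are also rational, since $B_d$ and
$\theta$ have integer matrices in a suitable basis. So they are integers.

Now take the case $(+,+)$, and let $\Sigma$ be bad. Choose an allowed
increasing set $C$ that violates one of the two bounds. It is disjoint from
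$aC$, and also from $dC$ because it is increasing. So $C\cup zC$ is disjoint
from its image under $d$. Extend it to a $z$-invariant set $Z$ with
\begin{equation}\label{eq:half}
\Sigma=Z\sqcup dZ.
\end{equation}
After deleting empty lines, $Z$ is a bad configuration of type $\gen z$ for
the same $\theta$. Thus $T(Z)$ is an integer combination of forms $T(Z')$,
where $Z'\succ Z$ uses the same lines.

The abscissae and ordinates of $Z$ are complementary sets, each closed under
negation. So every $Z'\cup dZ'$ is a configuration of type $H$, and adding
rank functions shows that $Z'\cup dZ'\succ\Sigma$. Substituting
$\phi_y=B_d(\cdot,v_y)$ writes $T(\Sigma)$ as an integer combination of the
$T(Z'\cup dZ')$. Repeating this until only good configurations remain proves
the second assertion.

By Weyl's first fundamental theorem \cite{GW}, multilinear invariants of an
orthogonal group are spanned by products of inner products. Hence
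$\mathcal I_n$ is spanned by products of the forms $B_d(v,(1\pm\theta)v')$,
and so by the $T(\Sigma)$. The good forms therefore span, and by Theorem
\ref{thm:main} they are a basis.
\end{proof}

\begin{rems}
Type $\gen z$ with $p-q\le1$ and type $(+,-)$ are the cases left open in
\cite{BR}. The relations proposed there for $U(p)\times U(q)$ suffice in
general only after inverting $2$. Our straightening relations are a
$\Z$-basis of all integer relations among the $T(\Sigma)$.
\end{rems}

\begin{rems}
The notion of a good configuration is forced by the Bruhat order. Refine
$\preceq$ to any total order. By the theorem, $\Sigma$ is good exactly when
$T(\Sigma)$ is not in the span of the forms of larger configurations.
\end{rems}

\begin{rems}
Obtaining a triangular matrix by colouring points according to height is the
method of \cite[Theorem 8.2]{BR}. Colourings play a similar role for initial
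ideals of determinantal varieties in \cite{SS}. For the usual symplectic
basis, a straightening argument is combined with a count of walks in
\cite{RW}.
\end{rems}

\section{Multisets}\label{sec:multi}

Divide the arguments into \emph{blocks} of consecutive indices, keeping
vectors and covectors apart. Let block $i$ have size $\nu_i$. Declare the
blocks in a set $W$ to be \emph{antisymmetric}, and the others
\emph{symmetric}. Take one generic vector or covector for each block, with
odd coordinates if the block is in $W$ and even coordinates otherwise. Let
$\mathcal I_{\nu,W}$ be the space of $K$-invariants of multidegree $\nu$ in
the free supercommutative algebra on these coordinates. Then
\begin{equation}\label{eq:dim}
\dim\mathcal I_{\nu,W}=\Exp_{U\in K}\prod_{i\in W}e_{\nu_i}(U_i)
\prod_{i\notin W}h_{\nu_i}(U_i).
\end{equation}
Here $e_k$ and $h_k$ are the elementary and complete symmetric functions,
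and $U_i$ is $U$ for a block of vectors and $U^{-1}$ for a block of
covectors.

The blocks and their images under $\Gamma$ divide the square into vertical
and horizontal \emph{strips}, which intersect in \emph{tiles}. A
configuration $\Sigma$ \emph{collapses} to a $\Gamma$-invariant multiset $M$
of tiles, with even multiplicity on each tile fixed by a reflection in
$\Gamma$. All multisets below are of this form. Let $r_M$ be the restriction
of $r_\Sigma$ to the corners of the tiles. It determines $M$, and we use it
to define $\preceq$ on multisets.

Replacing each argument by the generic element of its block maps
$\mathcal I_n$ onto $\mathcal I_{\nu,W}$. The image of $T(\Sigma)$ is a
product of factors $X_P$, now indexed by tiles. Up to sign it depends only
on $M$, and we denote it by $T(M)$. Call $M$ \emph{compatible} if:
\begin{itemize}
\item a tile whose two strips are of different kinds occurs at most once;
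\item a tile fixed by a reflection $\gamma\in\Gamma$ occurs only if its
block is symmetric and $\eps_\gamma=+$, or antisymmetric and
$\eps_\gamma=-$.
\end{itemize}
For any other $M$ we have $T(M)=0$, since either an odd factor is repeated
or some factor equals its own negative.

Let $P,P'$ be the points on the lines of two consecutive arguments. If
$P'=\gamma P$ for a reflection $\gamma\in\Gamma$, call this position a
\emph{descent} when $\eps_\gamma=+$. Otherwise call it a descent when
$\{P,P'\}$ is decreasing. A configuration is \emph{standard} if every
position inside a symmetric block is a descent, and no position inside an
antisymmetric block is one. We refer to any pair $\{P,\gamma P\}$, with
$\gamma\in\Gamma$ a reflection, as a \emph{mirror pair}.

\begin{lem}\label{lem:standard}
Collapsing is a bijection from standard configurations to compatible
multisets. In a standard configuration, two points of a strip that are not a
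mirror pair are increasing if the strip is antisymmetric, and decreasing if
it is symmetric.
\end{lem}

\begin{proof}
Let $\Sigma$ be standard. In an antisymmetric strip, consecutive points are
increasing, except possibly for pairs $\{P,dP\}$. In a symmetric strip they
are decreasing, except possibly for pairs $\{P,aP\}$. The exceptional pairs
of a strip are disjoint. Each lies in one tile and uses adjacent lines in
both directions. Reversing them therefore makes the strip monotone and
changes no other comparison. This proves the second assertion, and shows
that $M$ determines which lines are used by each tile.

A tile fixed by no reflection contains no mirror pair. Its pattern is thus
monotone in the direction prescribed by each of its strips, and it has at
most one point if these are of different kinds. In a tile fixed by $d$, the
pairs $\{P,dP\}$ are decreasing. If the block is symmetric, the whole
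pattern is decreasing. If it is antisymmetric, all these pairs are
exceptional, so the pattern is $2143\cdots$. Either pattern, when nonempty,
has a mirror pair on adjacent lines, which forces the required value of
$\eps_d$. Tiles fixed by $a$ are treated in the same way, with the two
directions and the two kinds interchanged.

So $M$ is compatible and determines $\Sigma$. Conversely, for compatible
$M$, allotting the lines and filling the tiles as just described gives a
standard configuration.
\end{proof}

Call a compatible multiset \emph{good} if its standard configuration is
good. In types $\gen z$ and $(+,-)$ there are no exceptional pairs. There
$L$ is the length of the longest weakly increasing sequence in $M$ that
repeats only antisymmetric strips, which is the statistic of
\cite[Section 7]{BR}.

\begin{thm}\label{thm:multi}
For every normalized admissible action and every choice of blocks, the
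elements $T(M)$ with $M$ good are a basis of $\mathcal I_{\nu,W}$. Every
$T(M)$ is a linear combination of those with $M'$ good and $M'\succeq M$.
\end{thm}

\begin{proof}
We begin with a reduction for the equality
\begin{equation}\label{eq:count}
\#\{\text{good standard configurations}\}=\dim\mathcal I_{\nu,W}.
\end{equation}
Summing over the compositions $\kappa$ of $k$, we have
$e_k=\sum_\kappa(-1)^{k-\ell(\kappa)}h_\kappa$, and likewise with $e$ and
$h$ interchanged. By \eqref{eq:dim}, this replaces a block of one kind on
the right of \eqref{eq:count} by its subdivisions into blocks of the other
kind. Inclusion--exclusion on descents gives the same relation on the left.
So \eqref{eq:count} holds in general if it holds whenever all blocks are
symmetric, or whenever all are antisymmetric.

We also use the following observation. Suppose the points belonging to two
consecutive arguments of a block are not a mirror pair. Exchanging these
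arguments does not change $M$. It moves $\Sigma$ up in $\preceq$ if the two
points were increasing, and down if they were decreasing, as one sees by
applying \eqref{eq:rank} to each image of the pair.

\emph{Independence outside the case $(+,+)$.} Let $M$ be good, and choose a
decreasing colouring of its standard configuration. The resulting monomial
$w_M$ records the number of points of each colour in each strip. It could
vanish only if two points of an antisymmetric strip had the same colour. By
Lemma \ref{lem:standard} these would be $P$ and $dP$ with $\eps_d=-$. But
then $d$ fixes no colour, so $w_M\ne0$.

By \eqref{eq:rank}, $w_M$ occurs in $T(M')$ only if $M'\preceq M$. For a
term of $T(M)$ itself with this monomial, equality must hold in
\eqref{eq:rank} for each colour at each corner of a tile. So all such terms
have the same number of points of each colour in each tile. They differ only
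by permuting colours among equal factors $X_P$, or by replacing $X_P^c$ with
$X_P^{\gamma c}$ on a tile fixed by $\gamma$. Compatibility says that
repeated factors are even and that $X_P^{\gamma c}=X_P^c$. These terms are
therefore equal and cannot cancel. Hence the coefficients of the $w_M$ in
the good elements form an invertible triangular matrix.

\emph{Spanning outside the case $(+,+)$.} Suppose all blocks are symmetric,
and let $M$ be compatible. Choose a maximal configuration $\Sigma$
collapsing to $M$. It is standard, by the observation and compatibility. If
it is bad, Theorem \ref{thm:basis} expresses $T(\Sigma)$ by larger
configurations, and by maximality these collapse to multisets $M'\succ M$.
Iterating, we see that the good elements span. This proves \eqref{eq:count}
for symmetric blocks, and hence for all blocks. The triangular matrix now
gives both assertions of the theorem.

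\emph{Spanning in the case $(+,+)$.} Let the blocks be arbitrary, let
$\Sigma$ be standard and bad, and choose $Z$ as in \eqref{eq:half}. The set
$Z$ contains no mirror pair. By Lemma \ref{lem:standard} it is therefore
standard of type $\gen z$ for the induced blocks. Apply the theorem, already
proved for that type, to its multiset, and substitute
$\phi_j=B_d(\cdot,v_j)$. As before, adding rank functions shows that this
expresses $T(M)$ by multisets $M'\succ M$. Iteration gives spanning and the
second assertion.

\emph{Independence in the case $(+,+)$.} By the first reduction and the
spanning just proved, we may assume all blocks antisymmetric. The map
$\mathcal I_n\to\mathcal I_{\nu,W}$ then has the same kernel as
$\Pi=\sum_\sigma\sgn(\sigma)\sigma$, where $\sigma$ permutes arguments
within blocks. Since both signs are $+$, we have
$\sigma T(\Sigma)=T(\sigma\Sigma)$.

Let $\Sigma$ be standard and good. Any minimal configuration with the same
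multiset is standard, by the observation and compatibility, and so equals
$\Sigma$. Thus $\sigma\Sigma\succeq\Sigma$ for all $\sigma$. By
compatibility, no point joins two arguments of one block. A permutation
$\sigma$ fixing $\Sigma$ thus acts, for each orbit of tiles, in the same way
on two disjoint sets of arguments, and so is even. By Theorem
\ref{thm:basis}, $\Pi T(\Sigma)$ is then a positive multiple of $T(\Sigma)$
plus a combination of good forms with $\Sigma'\succ\Sigma$. These elements
are independent.
\end{proof}

\begin{cor}\label{cor:multi}
Fix the order and the kinds of finitely many blocks, and let their sizes
$\nu_i\ge0$ vary. Then, as formal power series,
\[
\sum_{M\ \mathrm{good}}\ \prod_it_i^{\nu_i}
=\Exp_{U\in K}\prod_{i\in W}\det(1+t_iU_i)
\prod_{i\notin W}\det(1-t_iU_i)^{-1}.
\]
\end{cor}

\begin{proof}
Compare coefficients using \eqref{eq:dim} and \eqref{eq:count}. No multiset
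exists if the total degree is odd or, in type $\gen z$, if the vector and
covector degrees differ. The integral then vanishes too, because of the
scalars in $K$.
\end{proof}

\begin{rems}
For $0\le t_i<1$, the sum over all compatible multisets is a product over
the orbits of tiles. Dividing by it gives the probability of being good when
the multiplicities of these orbits are independent Bernoulli, geometric or
doubled geometric variables. This extends the integral formulae of
\cite[Sections 5 and 7]{BR}, with $\alpha=\beta=0$, to all the groups of
Section \ref{sec:types}.
\end{rems}

\end{document}
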